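# Almost sure averaging with optimal rates for fully coupled evolution equations driven by two fractional Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pei, Schmalfuss and Xu proved almost sure averaging, without a rate, for slow–fast evolution equations driven by fractional Brownian motions with Hurst indices $H>1/2$ (slow) and $\hat H$ (fast). They assume that $\hat H>1-H$, that the slow drift is bounded, and that the slow diffusion coefficient does not depend on the fast variable. We remove all three restrictions and determine the optimal rate. Its exponent is $\min(\frac12,1-\hat H)$ in their setting and $\min(H-\frac12,1-\hat H)$ for fully coupled systems.

## 1. Introduction

For $0<\varepsilon\le1$ and $t\in[0,T]$, consider
$$
\begin{aligned}
dX^\varepsilon_t&=\big(AX^\varepsilon_t+f(X^\varepsilon_t,Y^\varepsilon_t)\big)dt+h(X^\varepsilon_t,Y^\varepsilon_t)\,dB_t,& X^\varepsilon_0&=x_0,\\
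dY^\varepsilon_t&=\varepsilon^{-1}\big(LY^\varepsilon_t+g(X^\varepsilon_t,Y^\varepsilon_t)\big)dt+dW_{t/\varepsilon},& Y^\varepsilon_0&=y_0.
\end{aligned}\tag{1}
$$
Here $B$ and $W$ are independent fractional Brownian motions with Hurst indices $H\in(\frac12,1)$ and $\hat H\in(0,1)$.

### 1.1 Previous results

*Almost sure convergence.* Pei, Schmalfuss and Xu [1] proved almost sure convergence of $X^\varepsilon$ to the averaged solution, in a weighted Hölder norm on a Hilbert space. They assume that $h=h(x)$, that $f$ is bounded, that $\hat H>1-H$, and that $A,L$ are self-adjoint with compact inverses. They give no rate. A finite-dimensional version for Hurst indices in $(\frac13,\frac12]$ is in [2].

*Diffusion coefficients depending on the fast variable.* Here the known averaging theorems give convergence in probability.

- Hairer and Li [3] treat Markovian fast dynamics on a compact manifold, with an unspecified polynomial rate.
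- Li and Sieber treat fractional fast dynamics with $\hat H>1-H$ in finite dimensions [4], and SPDEs without feedback into the fast equation [5].
- Li, Gao and Qu [6] treat SPDEs with Brownian fast noise.

*Size of the error.* In finite dimensions, fluctuations of order $\varepsilon^{H-1/2}$ were identified in [7] under the ergodic assumptions of Hairer and Li. Fluctuations of order $\varepsilon^{1/2}$ were identified in [8] for Brownian fast noise and $h=h(x)$. The scale $\varepsilon^{\min(1/2,1-\hat H)}$ is known for time averages of autonomous fractional dynamics [9, 10].

### 1.2 Setting

Let $V,\hat V,U$ be separable real Hilbert spaces, and let $x_0\in V$, $y_0\in\hat V$. The noises $B$ and $W$ take values in $U$ and $\hat V$ and have trace-class, possibly degenerate, covariances. We write $|\cdot|$ for all Hilbert norms, including the Hilbert–Schmidt norm of $\mathcal L_2(U,V)$. A map is $C^{1,1}$ if its Fréchet derivative is bounded and Lipschitz; the map itself may be unbounded. We assume:

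- **(A1)** $A$ and $L$ generate analytic $C_0$-semigroups on $V$ and $\hat V$, and $\|e^{tL}\|\le e^{-\lambda t}$ for some $\lambda>0$.
- **(A2)** $f:V\times\hat V\to V$ and $g:V\times\hat V\to\hat V$ are Lipschitz, and $h:V\times\hat V\to\mathcal L_2(U,V)$ is $C^{1,1}$.
- **(A3)** $\langle g(x,y)-g(x,y'),y-y'\rangle\le(\lambda-\mu)|y-y'|^2$ for some $\mu>0$.
- **(A4)** Either $h$ does not depend on $y$ (**case I**), or $g$ is $C^{1,1}$ (**case II**).

Let $Y^x$ be the stationary solution of $dY=(LY+g(x,Y))dt+dW$, constructed in Section 2. Put $\bar\phi(x)=\mathbb E\phi(x,Y^x_0)$ for $\phi\in\{f,h\}$. The averaged equation is
$$d\bar X_t=\big(A\bar X_t+\bar f(\bar X_t)\big)dt+\bar h(\bar X_t)\,dB_t,\qquad \bar X_0=x_0.\tag{2}$$

Write $M_{s,t}=M_t-M_s$, and let $[M]_{\gamma;s,t}$ be the $\gamma$-Hölder seminorm on $[s,t]$. Set $[M]_{\gamma;t}=[M]_{\gamma;0,t}$ and $[M]_\gamma=[M]_{\gamma;T}$. Supremum norms are written $|M|_{\infty;t}$ and $|M|_\infty$. Let $\mathcal C^\gamma$ be the space of $\gamma$-Hölder paths starting at $0$. For $0<\gamma<1$, maximal Hölder regularity [11, Theorem 4.3.1] says that
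$$(\mathcal SM)_t=\int_0^te^{(t-r)A}dM_r:=M_t+A\int_0^te^{(t-r)A}M_r\,dr$$
defines a bounded operator on $\mathcal C^\gamma$. Applying it to stopped paths gives
$$[\mathcal SM]_{\gamma;t}\le C[M]_{\gamma;t}.\tag{3}$$

A *solution* of (1) is a pair $(X,Y)$ in which $Y$ is a mild solution of the fast equation and
$$X=e^{\cdot A}x_0+\mathcal SM,\qquad M_t=\int_0^tf(X_r,Y_r)\,dr+\int_0^th(X_r,Y_r)\,dB_r.\tag{4}$$
We require $M$ to be adapted, with paths in $\mathcal C^\gamma$ for some $\gamma>1-H$. The last integral is the limit in probability of left-point Riemann sums. Solutions of (2) are defined in the same way, and we write $M^\varepsilon$ and $\bar M$ for the corresponding processes $M$.

The *pathwise regime* consists of case I, together with case II when $H+\hat H>1$. There the integral in (4) is a Young integral, and integration by parts shows that (4) is the usual mild formulation used in [1].

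### 1.3 New results

Put $H_*=1$ in case I and $H_*=H$ in case II, and let
$$\kappa=\min\big(H_*-\tfrac12,\ 1-\hat H\big).$$
Set $\rho(\varepsilon)=\varepsilon^\kappa$, except in case II with $H+\hat H=\frac32$, where $\rho(\varepsilon)=\varepsilon^\kappa\sqrt{\log(e/\varepsilon)}$.

**Theorem 1.** Assume (A1)–(A4), with any $H\in(\frac12,1)$ and $\hat H\in(0,1)$.

**(a)** Equations (1) and (2) have unique solutions. In the pathwise regime, outside a single null set, (1) has a unique Young solution for all $\varepsilon$ simultaneously.

**(b)** Let $0<\gamma<\frac12$. There are events $\Omega_R$, independent of $\varepsilon$, with $\mathbb P(\Omega_R)\to1$ as $R\to\infty$, such that
$$\big\|\mathbf 1_{\Omega_R}[X^\varepsilon-\bar X]_\gamma\big\|_{L^p}\le C_{p,R}\,\rho(\varepsilon)\qquad\text{for all }p<\infty.$$

**(c)** Let $0<\gamma<H$ and $0\le\nu<\min(\kappa,H_*-\gamma)$. Then
$$\lim_{\varepsilon\to0}\varepsilon^{-\nu}[X^\varepsilon-\bar X]_\gamma=0\quad\text{almost surely}.$$
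In the pathwise regime, $\varepsilon$ ranges over all of $(0,1]$. Otherwise each $X^\varepsilon$ is defined only up to a null set, and $\varepsilon$ ranges over an arbitrary fixed countable set, such as the rationals.

**Theorem 2.** In case I, suppose also that $f$ and $g$ are $C^{1,1}$. Then, for $0<\gamma<\frac12$,
$$\limsup_{\varepsilon\to0}\frac{[X^\varepsilon-\bar X]_\gamma}{\varepsilon^\kappa\sqrt{\log\log(1/\varepsilon)}}<\infty\quad\text{almost surely}.$$

**Theorem 3 (optimality).** For every $(H,\hat H)$, and in each of the two cases, there are a scalar system and $c>0$ such that
$$\mathbb P\big(|X^\varepsilon-\bar X|_\infty\ge c\rho(\varepsilon)\big)\ge c\quad\text{for all small }\varepsilon.$$
For this system, (c) fails at $\nu=\min(\kappa,H_*-\gamma)$. If $\hat H\ge\frac12$, the $\limsup$ in Theorem 2 can be almost surely positive.

The hypotheses of [1] imply case I, and $[\cdot]_\gamma$ dominates the norm used there. So Theorem 1(c) with $\nu=0$ already contains the main theorem of [1]. To my knowledge, almost sure convergence in case II is new even in finite dimensions with $\hat H=\frac12$. So are the optimal rates for coupled systems with $\hat H\ne\frac12$, and the range $H+\hat H\le1$ for (1). Our fast equation is uniformly dissipative with additive noise, as in [1], so we do not cover all the fast dynamics of [3, 4].

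**Method.** Solving the fast equation for an arbitrary slow path turns (1) into one path-dependent equation. We show that this equation is stable uniformly in $\varepsilon$, so the error is controlled by the defect of $\bar X$ in it. Since $\bar X$ is independent of $W$, this defect can be estimated sharply.

The splitting of $B$ and the sewing of frozen integrands follow Hairer and Li [3]. Seminorms measuring only the unpredictable part of a process appear in Gerencsér [12]. The resampling argument is that of Wu [13].

### 1.4 Conventions

We use the Mandelbrot–van Ness representations
$$B_t=\int_{\mathbb R}\big(k_H(t-v)-k_H(-v)\big)dw_v,\qquad W_t=\int_{\mathbb R}\big(k_{\hat H}(t-v)-k_{\hat H}(-v)\big)d\hat w_v .$$
Here $k_H(t)=c_Ht^{H-1/2}\mathbf 1_{t>0}$, and $w,\hat w$ are independent two-sided trace-class Wiener processes. The filtration $(\mathcal F_t)$ is the usual augmentation of $\sigma(\hat w)\vee\sigma(w_r:r\le t)$. In particular, **all of $W$ is $\mathcal F_0$-measurable**.

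Write $\mathbb E_u=\mathbb E[\,\cdot\,|\mathcal F_u]$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, where $p\ge2$ is taken as large as needed. Constants do not depend on $\varepsilon$ unless stated otherwise.

We use Kolmogorov's criterion in the following form.

**(K)** If $\|J_{a,b}\|_p\le N(b-a)^\alpha$ on $[s,t]$ and $0\le\gamma<\alpha-1/p$, then $J$ has a continuous version, and $\|[J]_{\gamma;s,t}\|_p\le CN(t-s)^{\alpha-\gamma}$.

Analyticity gives
$$\|e^{tA}-e^{rA}\|\le C(t-r)/t,\qquad 0\le r<t\le T.\tag{5}$$
The same holds for $L$ at all times, and $\|Le^{aL}\|\le Ca^{-1}e^{-\lambda a/2}$. Finally, put
$$\theta=\min(\tfrac12,1-\hat H),\qquad m_\varepsilon(\ell)=\min(1,\varepsilon/\ell)^\theta .$$

## 2. The fast equation

### 2.1 The Ornstein–Uhlenbeck process

Define the stationary process
$$Z_t=\int_0^\infty Le^{aL}(W_{t-a}-W_t)\,da=\int_{\mathbb R}\mathcal K(t-v)\,d\hat w_v,$$
where $\mathcal K(t)=\int_0^\infty Le^{aL}\big(k_{\hat H}(t-a)-k_{\hat H}(t)\big)da$. For $t\ge0$ it satisfies $Z_t=e^{tL}Z_0+\int_0^te^{(t-r)L}dW_r$. By (3) for $L$ and stationarity, its Hölder norm of any order below $\hat H$ on a unit interval has all moments.

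Let $\chi(t)=(1+t)^{\hat H-3/2}\mathbf 1_{t>0}$ if $\hat H\neq\frac12$, and $\chi(t)=(1+t)^{-2}\mathbf 1_{t>0}$ if $\hat H=\frac12$.

**Lemma 1.** For $j\in\mathbb Z$ and $a<b$,
$$\Big(\int_j^{j+1}\|\mathcal K(t-v)\|^2dv\Big)^{1/2}\le C\chi(t-j),\tag{6}$$
$$\Big(\sum_{j\in\mathbb Z}\Big(\int_a^b\chi(t/\varepsilon-j)\,dt\Big)^2\Big)^{1/2}\le C(b-a)\,m_\varepsilon(b-a).\tag{7}$$

*Proof.* The left side of (6) is at most
$$C\int_0^\infty a^{-1}e^{-\lambda a/2}\,\|k_{\hat H}(t-a-\cdot)-k_{\hat H}(t-\cdot)\|_{L^2(j,j+1)}\,da .$$
The norm vanishes if $t\le j$, and is always at most $Ca^{\hat H}$. If $n=t-j\ge4$ and $a\le n/2$, the mean value theorem bounds it by $C|\hat H-\frac12|\,a\,n^{\hat H-3/2}$. The range $a>n/2$ contributes $O(e^{-cn})$. This proves (6).

By scaling, it suffices to prove (7) with $\varepsilon=1$ and arbitrary $\ell=b-a$. For $\ell\le1$, the sum of squares is $O(\ell^2)$, since $\chi$ is square summable. For $\ell>1$ and $\hat H\le\frac12$, the integrals are bounded and sum to $O(\ell)$, so the sum of squares is $O(\ell)$. For $\ell>1$ and $\hat H>\frac12$, the $O(\ell)$ indices within distance $\ell$ of $[a,b]$ contribute $O(\ell^{2\hat H-1})$ each. The others contribute at most $C\ell^2\sum_{n\ge\ell}n^{2\hat H-3}=O(\ell^{2\hat H})$ in total. ∎

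### 2.2 Comparison of trajectories

For four points, write $\square a=a^1-a^2-a^3+a^4$. If $\phi$ is $C^{1,1}$, then
$$|\square\phi(a)|\le C\big(|\square a|+|a^2-a^4|\,|a^3-a^4|\big).\tag{8}$$
To see this, replace $a^1$ by $a^1-\square a$, and integrate $D\phi$ along two parallel sides of the resulting parallelogram.

A *trajectory* from time $t_0$ is a triple $(x,z,y)$ of continuous paths such that $v=y-z$ is a mild solution of $v'=Lv+g(x,y)$. Since $g$ is Lipschitz, the input $x$, the noise $z$ and the value $y(t_0)$ determine a unique trajectory. Write $\xi=(x,y)$ and
$$Pb(t)=b(t)+\int_{t_0}^te^{-\mu(t-r)}b(r)\,dr .$$

**Lemma 2.** (i) Trajectories satisfy
$$|y_t|\le e^{-\mu(t-t_0)}|v_{t_0}|+CP(1+|x|+|z|)(t),$$
$$|\xi^1_t-\xi^2_t|\le e^{-\mu(t-t_0)}|v^1_{t_0}-v^2_{t_0}|+CP\big(|x^1-x^2|+|z^1-z^2|\big)(t).$$
(ii) If $g$ and $\phi$ are $C^{1,1}$, then four trajectories with $\square z=0$ satisfy
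$$|\square\phi(\xi_t)|\le Ce^{-\mu(t-t_0)}|\square y(t_0)|+CP\big(|\square x|+|\xi^2-\xi^4|\,|\xi^3-\xi^4|\big)(t).$$

*Proof.* Suppose that $v'=Lv+q$ in the mild sense and $\langle q,v\rangle\le(\lambda-\mu)|v|^2+b|v|$, with $q$ and $b\ge0$ continuous. We have $v_{t+s}=e^{sL}(v_t+sq_t)+o(s)$. So wherever $v\ne0$, the upper right derivative of $|v|$ is at most $-\mu|v|+b$. Integrating from the last zero of $v$, or from $t_0$, gives
$$|v_t|\le e^{-\mu(t-t_0)}|v_{t_0}|+\int_{t_0}^te^{-\mu(t-r)}b(r)\,dr .$$
By (A3), this applies to $v$ with $b=|g(x,z)|$, and to $v^1-v^2$ with $b=C(|x^1-x^2|+|z^1-z^2|)$. This proves (i).

In (ii) we have $\square v=\square y$. By (8), $\square g(\xi)$ differs from $g(x^1,y^1)-g(x^1,y^1-\square y)$ by at most $b=C(|\square x|+|\xi^2-\xi^4||\xi^3-\xi^4|)$. Apply the same inequality to $\square y$, and then apply (8) to $\phi$. ∎

When $t_0=0$, we will use the following immediate fact about weights $\psi\ge0$:
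$$\psi(r)\le(1+s-r)^2\psi(s)\ \text{ for all }r\le s\quad\Longrightarrow\quad e^{-\mu s}\psi(0)+P\psi(s)\le C\psi(s).\tag{9}$$
It applies in particular to $\psi=\chi(\cdot-j)$.

Take a constant input $x$, the noise $Z$, and $v_{t_0}=0$. By Lemma 2(i), these trajectories converge in $L^p$, locally uniformly in time, as $t_0\to-\infty$. The limit is the stationary solution $Y^x$, which is the random fixed point of [1]. It satisfies $\|Y^x_t\|_p\le C(1+|x|)$ and $|Y^x_t-Y^{x'}_t|\le C|x-x'|$.

For a continuous slow path $x$, let $(x(\varepsilon\,\cdot),Z,y)$ be the trajectory with $y(0)=y_0$. Then $\mathcal Y^\varepsilon_t[x]:=y_{t/\varepsilon}$ is the solution of the fast equation in (1) with input $x$. For $\phi\in\{f,h\}$, put
$$\phi^\varepsilon_t(x)=\phi(x_t,\mathcal Y^\varepsilon_t[x]),\qquad \phi^0_t(x)=\bar\phi(x_t).$$
Uniformly in $\varepsilon\in[0,1]$, and with deterministic constants,
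$$\|\phi^\varepsilon_t(0)\|_p\le C,\qquad|\phi^\varepsilon_t(x)-\phi^\varepsilon_t(x')|\le C|x-x'|_{\infty;t},\tag{10}$$
$$|\square h^\varepsilon_t(x)|\le C\big(|\square x|_{\infty;t}+|x^2-x^4|_{\infty;t}\,|x^3-x^4|_{\infty;t}\big).\tag{11}$$
These follow from Lemma 2; for $\varepsilon=0$, let $t_0\to-\infty$ and take expectations. In case I, (11) is just (8).

### 2.3 An ergodic estimate

For $0\le u<T$, let
$$|x|_{(u)}=|x|_\infty+\sup\Big\{|x_t-x_r|\Big(\frac{t-u}{t-r}\Big)^{1/2}:\ u<t\le T,\ 0\le r<t\Big\}.$$
By (5), $|e^{\cdot A}x_0|_{(u)}\le C$. If $x$ is constant on $[u,T]$, then $|x|_{(u)}\le3|x|_\infty$.

**Lemma 3.** Let $\phi\in\{f,h\}$ and $\Psi_t=\phi^\varepsilon_t-\phi^0_t$. Let $x,x'$ be deterministic continuous paths with $|x|_{(u)},|x'|_{(u)}\le R$. For $u\le a<b\le T$,
$$\Big\|\int_a^b\Psi_t(x)\,dt\Big\|_p\le C_R\,(b-a)\,m_\varepsilon(b-a).$$
If $\phi$ and $g$ are $C^{1,1}$, then also
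$$\Big\|\int_a^b\big(\Psi_t(x)-\Psi_t(x')\big)dt\Big\|_p\le C_R\,|x-x'|_{(u)}\,(b-a)\,m_\varepsilon(b-a).$$

*Proof.* Let $\zeta_t$ be the integrand and $I$ the integral. Put $N=1$ for the first estimate and $N=|x-x'|_{(u)}$ for the second.

*Fluctuation.* A superscript $(j)$ means that the increments of $\hat w$ on $[j,j+1]$ are replaced by an independent copy. By (6), $\|Z_s-Z^{(j)}_s\|_p\le C\chi(s-j)$. Lemma 2(i) and (9) give the same bound for $\xi_s-\xi^{(j)}_s$. We claim that
$$\|\zeta_t-\zeta^{(j)}_t\|_p\le CN\chi(t/\varepsilon-j).$$
For the first estimate this is now immediate. For the second, apply Lemma 2(ii) to the trajectories corresponding to $(x,Z)$, $(x',Z)$, $(x,Z^{(j)})$, $(x',Z^{(j)})$. Here $\square x$, $\square z$ and $\square y(0)$ vanish, while $|\xi^3-\xi^4|\le CN$ and $\|\xi^2_s-\xi^4_s\|_p\le C\chi(s-j)$. The claim follows from (9).

Let $\mathcal G_j$ be generated by the increments of $\hat w$ before time $j$. The intersection of these $\sigma$-fields is trivial. Hence $I-\mathbb EI$ is the sum of the martingale differences
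$$\mathbb E[I|\mathcal G_{j+1}]-\mathbb E[I|\mathcal G_j]=\mathbb E[I-I^{(j)}|\mathcal G_{j+1}].$$
Burkholder's inequality in Hilbert space and (7) give
$$\|I-\mathbb EI\|_p\le C\Big(\sum_j\|I-I^{(j)}\|_p^2\Big)^{1/2}\le CN(b-a)\,m_\varepsilon(b-a).$$

*Mean.* Fix $t>u$. On $[0,t/\varepsilon]$, let $\psi(s)=\big((t-\varepsilon s+\varepsilon)/(t-u)\big)^{1/2}$. This weight satisfies the hypothesis of (9), and $\psi(0)\ge1$.

Let trajectories 1 and 3 be those defining $\mathcal Y^\varepsilon[x]$ and $\mathcal Y^\varepsilon[x']$. Let trajectories 2 and 4 be the stationary ones with constant inputs $x_t$ and $x'_t$. Since $|x_{\varepsilon s}-x_t|\le R\psi(s)$, and likewise for $x'$, Lemma 2(i) gives
$$\mathbb E|\xi^1_s-\xi^2_s|+\mathbb E|\xi^3_s-\xi^4_s|\le C_R\,\psi(s).$$
For the second estimate we also have $|\square x|\le N\psi$ and $|\square y(0)|+|\xi^2-\xi^4|\le CN$, and we apply Lemma 2(ii). In both cases, taking $s=t/\varepsilon$ yields
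$$|\mathbb E\zeta_t|\le C_RN\big(\varepsilon/(t-u)\big)^{1/2}.$$
Also $|\mathbb E\zeta_t|\le C_RN$ by (10). Therefore $|\mathbb EI|\le C_RN\min\big(b-a,\sqrt{\varepsilon(b-a)}\big)$, which suffices because $\theta\le\frac12$. ∎

## 3. Integration against $B$

Fix $\beta$ with $\max(\frac12,2H-1)<\beta<H$, and put $\delta=H-\beta$. The increasing adapted process
$$\Lambda_t=\sup_{0\le u\le t}\ \sup_{v<u}\frac{|w_u-w_v|}{(u-v)^{1/2-\delta}+(u-v)^{1/2+\delta}}$$
is almost surely finite. So the stopping times $\tau_K=T\wedge\inf\{t:\Lambda_t>K\}$ satisfy $\mathbb P(\tau_K=T)\to1$.

For $r>u$, let
$$b^u_r=\int_{-\infty}^uk_H'(r-v)\,dw_v=\int_{-\infty}^uk_H''(r-v)(w_v-w_u)\,dv.$$
Since $\delta<1-H$, direct integration gives
$$|b^u_r|\le C\Lambda_u(r-u)^{\beta-1},\qquad\|b^u_r\|_p\le C(r-u)^{H-1},\qquad\|\partial_rb^u_r\|_p\le C(r-u)^{H-2}.\tag{12}$$

Let $\zeta$ be an $\mathcal L_2(U,V)$-valued step process on a deterministic partition, all of whose values are $\mathcal F_u$-measurable. For $u\le s\le t$,
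$$\int_s^t\zeta\,dB=\int_s^t\zeta_rb^u_r\,dr+\int_u^t\Big(\int_{s\vee v}^tk_H'(r-v)\zeta_r\,dr\Big)dw_v.\tag{13}$$
Given $\mathcal F_u$, the last term is centred Gaussian. Since $\int_{\mathbb R}k_H'(r-v)k_H'(r'-v)\,dv=c|r-r'|^{2H-2}$, its conditional second moment is at most a constant times
$$\mathcal E_{s,t}(\zeta):=\iint_{[s,t]^2}\langle\zeta_r,\zeta_{r'}\rangle|r-r'|^{2H-2}dr\,dr'
=c\int_0^\infty\!\!\int_{\mathbb R}\Big|\int_{[a,a+\ell]\cap[s,t]}\zeta_r\,dr\Big|^2da\;\ell^{2H-4}d\ell.\tag{14}$$
The equality follows from $\int_0^\infty(\ell-d)_+\ell^{2H-4}d\ell=c\,d^{2H-2}$. Thus the last term of (13) has $L^p$ norm at most $C\|\mathcal E_{s,t}(\zeta)\|_{p/2}^{1/2}$.

For an adapted process $G$, define
$$\mathcal N_\gamma(G;t)=\sup_{r\le t}\|G_r\|_p+\sup_{u<r\le t}\frac{\|G_r-\mathbb E_uG_r\|_p}{(r-u)^\gamma},\qquad \mathcal N_\gamma(G)=\mathcal N_\gamma(G;T).$$
Note that $\|G_r-\mathbb E_uG_r\|_p\le2\|G_r-F\|_p$ for every $\mathcal F_u$-measurable $F$. Also, for $0<\gamma'<\gamma$,
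$$\mathcal N_{\gamma'}(G)\le C\,\mathcal N_\gamma(G)^{\gamma'/\gamma}\sup_r\|G_r\|_p^{1-\gamma'/\gamma}.\tag{15}$$

**Lemma 4.** Let $\gamma>1-\beta$. Let $G$ be adapted with $\mathcal N_\gamma(G)<\infty$, and suppose that $r\mapsto G_r\in L^p$ is càdlàg with finitely many jumps. Along partitions containing the jump times, with mesh tending to zero, the left-point Riemann sums converge uniformly in probability to a continuous process $\int_0^\cdot G\,dB$. Moreover,
$$\Big\|\int_{s\wedge\tau_K}^{t\wedge\tau_K}G\,dB\Big\|_p\le C_K\,\mathcal N_\gamma(G;t)\,(t-s)^\beta .$$

*Proof. Step 1.* Let $\zeta$ be as in (13), and put $N=\sup_r\|\zeta_r\|_p$. The last term of (13) is additive in $[s,t]$ and has $L^p$ norm at most $CN(t-s)^H$. So (K) bounds its supremum over the upper limit. On $\{u<\tau_K\}$ we have $|b^u_r|\le CK(r-u)^{\beta-1}$, and off this event the stopped integral vanishes. Hence
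$$\Big\|\int_{u\wedge\tau_K}^{t\wedge\tau_K}\zeta\,dB\Big\|_p\le C_KN(t-u)^\beta.$$

*Step 2.* Let $G$ be an adapted step process, and put $d=t-s$. For $r\in[s,t)$, let $r_n$ be the left endpoint of the level-$n$ dyadic subinterval of $[s,t)$ containing $r$. Set $G^n_r=\mathbb E_{r_n}G_r$.

The difference $G^{n+1}-G^n$ vanishes on the left half of each level-$n$ interval. On the right half it is measurable at the midpoint, with $L^p$ norm at most $\mathcal N_\gamma(G;t)(2^{-n}d)^\gamma$. By Step 1, the stopped integral of every $G^n$ has $L^p$ norm at most
$$C_K\,\mathcal N_\gamma(G;t)\Big(d^\beta+\sum_{i\ge0}2^i(2^{-i}d)^{\beta+\gamma}\Big)\le C_K\,\mathcal N_\gamma(G;t)\,d^\beta.$$
The step process $G^n-G$ is nonzero only on a bounded number of steps, each of length at most $2^{-n}d$. So the integrals converge in $L^1$, and Fatou's lemma gives the bound for $G$.

*Step 3.* For general $G$, the left-point step approximations $G^\pi$ satisfy $\mathcal N_\gamma(G^\pi;t)\le\mathcal N_\gamma(G;t)$ and $\sup_r\|G^\pi_r-G_r\|_p\to0$. By (15), they are Cauchy for $\mathcal N_{\gamma'}$ with $1-\beta<\gamma'<\gamma$. Step 2 and (K) give uniform convergence in $L^p$ of the stopped sums, together with the stated bound. Finally let $K\to\infty$. ∎

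**Lemma 5.** Let $(\zeta_r)_{u\le r\le t}$ be $\mathcal F_u$-measurable and continuous in $L^{2p}$. Suppose that $\|\int_a^b\zeta_r\,dr\|_{2p}\le N(b-a)m_\varepsilon(b-a)$ for all $[a,b]\subset[u,t]$. Then
$$\Big\|\int_u^t\zeta\,dB\Big\|_p\le CN\varrho_\varepsilon(t-u),\qquad\text{where }\ \varrho_\varepsilon(d)^2=d\int_0^d\ell^{2H-2}m_\varepsilon(\ell)^2d\ell.$$

*Proof.* By Step 1 above, the Riemann sums converge and (13) passes to the limit. Put $d=t-u$. The function $m_\varepsilon$ decreases and $\ell m_\varepsilon(\ell)$ increases. In particular, $d^Hm_\varepsilon(d)\le C\varrho_\varepsilon(d)$.

Integrate the first term of (13) by parts. By (12) and Hölder's inequality, its $L^p$ norm is at most
$$CN\Big(d^Hm_\varepsilon(d)+\int_0^d\ell^{H-1}m_\varepsilon(\ell)\,d\ell\Big)\le CN\varrho_\varepsilon(d),$$
where the last step is Cauchy–Schwarz. For the second term, split (14) at $\ell=d$ and use Minkowski's inequality:
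$$\|\mathcal E_{u,t}(\zeta)\|_{p/2}\le CN^2\Big(\varrho_\varepsilon(d)^2+d^2m_\varepsilon(d)^2\int_d^\infty\ell^{2H-3}d\ell\Big)\le CN^2\varrho_\varepsilon(d)^2.\qquad∎$$

In case II we have $\kappa=\min(H-\frac12,\theta)$, and for $d\le T$,
$$\varrho_\varepsilon(d)\le C\rho(\varepsilon)\,d^{1/2},\qquad \varrho_\varepsilon(d)\le C\varepsilon^\nu d^{H-\nu}\quad(0\le\nu<\kappa).\tag{16}$$
For the first bound, split the defining integral at $\ell=\varepsilon$. For the second, use $m_\varepsilon(\ell)\le(\varepsilon/\ell)^\nu$.

## 4. Well-posedness and uniform stability

Let $0<\gamma<\beta-1/p$. On any filtered probability space satisfying the usual conditions, let $\mathbb M$ be the set of adapted processes with paths in $\mathcal C^\gamma$ and $[M]_\gamma\in L^p$. Write $M^\sigma=M_{\cdot\wedge\sigma}$. Call $\Gamma:\mathbb M\to\mathbb M$ *causal* if $\Gamma M=\Gamma(M^\sigma)$ on $[0,\sigma]$ for every stopping time $\sigma$.

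**Lemma 6.** Let $\Gamma$ be causal. Suppose that, for $s<t$:

1. $\|(\Gamma M)_{s,t}\|_p\le c\,\big(1+\|[M]_{\gamma;t}\|_p\big)(t-s)^\beta$;
2. $\|(\Gamma M-\Gamma M')_{s,t}\|_p\le c_R\,\|[M-M']_{\gamma;t}\|_p\,(t-s)^\beta$ whenever $[M']_\gamma\le R$ almost surely.

Then $\Gamma$ has a unique fixed point. If $M,M'\in\mathbb M$ and $\sigma$ is a stopping time with $[M']_{\gamma;\sigma}\le R$, then
$$\big\|[M-M']_{\gamma;\sigma}\big\|_p\le C\,\big\|[(M-\Gamma M)-(M'-\Gamma M')]_{\gamma;\sigma}\big\|_p,\tag{17}$$
where $C$ depends only on $c_R,T,\beta,\gamma,p$.

*Proof.* Let $\Delta$ be the norm on the right of (17), and let $\varphi(t)=\|[M-M']_{\gamma;t\wedge\sigma}\|_p$. Apply hypothesis 2 to the stopped processes. Causality and (K) give
$$\varphi(t)\le\varphi(s)+\Delta+Cc_R(t-s)^{\beta-\gamma}\varphi(t).$$
Iterating over intervals on which the last coefficient is at most $\frac12$ proves (17). Uniqueness follows by stopping when $[M']_{\gamma;t}$ exceeds $R$ and letting $R\to\infty$.

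For existence, solve the delayed equation $M^n_t=(\Gamma M^n)_{(t-1/n)_+}$. By causality, this takes finitely many iterations. Hypothesis 1 and the same interval argument bound $\|[M^n]_\gamma\|_p$ uniformly in $n$. By (K), $\|[\Gamma M^n]_{\gamma'}\|_p$ is then bounded for some $\gamma'>\gamma$. Hence
$$\|[M^n-\Gamma M^n]_\gamma\|_p\le Cn^{\gamma-\gamma'}.$$
Since $\mathbb P([M^n]_\gamma>R)\le CR^{-p}$, (17) shows that $(M^n)$ is Cauchy in probability for $[\cdot]_\gamma$. Its limit $M$ lies in $\mathbb M$ by Fatou's lemma.

Now stop $M^n$ and $M$ when either seminorm exceeds $R$. By bounded convergence and hypothesis 2, the difference of the images of the stopped processes tends to zero in $L^p$. Letting $R\to\infty$ gives $\Gamma M^n\to\Gamma M$ in probability, so $\Gamma M=M$. ∎

### Proof of Theorem 1(a)

Fix $\gamma\in(1-H,H)$, and choose $\beta$ with $\max(\gamma,1-\gamma,2H-1)<\beta<H$. To each $M$ associate its *slow path* $x=e^{\cdot A}x_0+\mathcal SM$. For $\varepsilon\in[0,1]$, set
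$$(\Gamma^\varepsilon M)_t=\int_0^tf^\varepsilon_r(x)\,dr+\int_0^th^\varepsilon_r(x)\,dB_r,\qquad \Gamma^\varepsilon_KM=(\Gamma^\varepsilon M)^{\tau_K}.$$
Solutions of (1) and (2) correspond to fixed points of $\Gamma^\varepsilon$ and $\Gamma^0$.

The frozen path
$$x^{[u]}=e^{\cdot A}x_0+(\mathcal SM)_{\cdot\wedge u}$$
is $\mathcal F_u$-measurable. Since $W$ is $\mathcal F_0$-measurable, $h^\varepsilon_r(x^{[u]})$ is $\mathcal F_u$-measurable for every $r$. By (3), $|x-x^{[u]}|_{\infty;r}\le C[M]_{\gamma;r}(r-u)^\gamma$. Therefore (10) gives
$$\mathcal N_\gamma(h^\varepsilon(x);t)\le C\big(1+\|[M]_{\gamma;t}\|_p\big).$$
If $[M']_\gamma\le R$, then (10) and (11), the latter applied to $x,x',x^{[u]},x'^{[u]}$, give
$$\mathcal N_\gamma\big(h^\varepsilon(x)-h^\varepsilon(x');t\big)\le C(1+R)\,\|[M-M']_{\gamma;t}\|_p .$$
The integrands are continuous in $L^p$ by dominated convergence. Causality is inherited from the Riemann sums, and the drift is controlled by (10). By Lemma 4, **$\Gamma^\varepsilon_K$ satisfies Lemma 6 with constants independent of $\varepsilon$**.

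The fixed points for different $K$ are consistent by uniqueness, and they define a solution. Any two solutions agree, by stopping and (17) with the smaller of their Hölder exponents. In particular, $M^\varepsilon$ and $\bar M$ are Hölder of every order below $H$. The construction of $\bar M$ involves only $w$, so $\bar M$ is independent of $\hat w$.

*The pathwise regime.* Take $\gamma\in(1-H,\frac12)$, with $\gamma<\hat H$ in case II. Fix a sample for which $B$ and $Z$ are locally Hölder of all orders below $H$ and $\hat H$ respectively. On $[0,t]$, use the weighted norm of [1],
$$|G|_\sim=|G|_{\infty;t}+\sup_{0<a<b\le t}a^\gamma\frac{|G_{a,b}|}{(b-a)^\gamma}.$$
Young's inequality on the intervals $[s,t]\cap[2^{-i-1}t,2^{-i}t]$ gives $|\int_s^tG\,dB|\le C|G|_\sim(t-s)^\beta$. By (3) and (5), $|x|_\sim\le C(1+[M]_{\gamma;t})$.

The convolution of a bounded function with an analytic semigroup is Hölder of every order below 1. So in case II, the mild formula and Lemma 2(i) give
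$$|\mathcal Y^\varepsilon[x]|_\sim\le C(1+|x|_{\infty;t}),\qquad|\mathcal Y^\varepsilon[x]-\mathcal Y^\varepsilon[x']|_\sim\le C|x-x'|_{\infty;t}.$$
These constants depend on the sample and are locally uniform in $\varepsilon>0$. By (8), $|h(\xi)-h(\xi')|_\sim\le C(1+|\xi'|_\sim)|\xi-\xi'|_\sim$.

Thus the Young version of $\Gamma^\varepsilon$ satisfies Lemma 6 on the one-point probability space. This gives a unique Young solution for every $\varepsilon$. In case I, $c_R$ depends on neither $\varepsilon$ nor $W$, by (10). For each fixed $\varepsilon$, the Young solution agrees almost surely with the solution constructed above, because both integrals are limits of the same Riemann sums away from time 0.

For fixed $x$, Lemma 2(i) shows that $\varepsilon\mapsto\mathcal Y^\varepsilon[x]$ is continuous in the supremum norm. Interpolation, and the Young bound with an exponent in $(1-\beta,\gamma)$, show that $\varepsilon\mapsto\Gamma^\varepsilon M$ is continuous in $\mathcal C^\beta$. By (17), the Young solution $M^\varepsilon$ is continuous in $\varepsilon\in(0,1]$ for the supremum norm. ∎

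## 5. Proof of Theorem 1(b)

In (b), (c) and Theorem 2 we may assume $\gamma>1-H$. Indeed, a smaller exponent can be replaced by one in $(1-H,\frac12)$ without changing the claimed rates.

Choose $\beta$ as in Section 4, and choose $\gamma_1\in(\max(\gamma,\frac12),H)$. Put
$$\sigma_R=\tau_R\wedge\inf\{t:[\bar M]_{\gamma_1;t}>R\},\qquad\Omega_R=\{\sigma_R=T\}.$$
Then $\mathbb P(\Omega_R)\to1$. Let $x$ be the slow path of $\bar M^{\sigma_R}$. It is independent of $\hat w$, and $|x|_{(0)}\le C_R$. Define the defect
$$\mathcal R=\Gamma^\varepsilon(\bar M^{\sigma_R})-\Gamma^0(\bar M^{\sigma_R}).$$

**Proposition 7.** For $0\le\nu<\kappa$,
$$\|\mathcal R_{s,t}\|_p\le C_R\min\big(\rho(\varepsilon)(t-s)^{1/2},\ \varepsilon^\nu(t-s)^{H_*-\nu}\big).$$

*Proof.* Let $d=t-s$. We apply Lemma 3 conditionally on $w$. It bounds the drift part by $C_R\,d\,m_\varepsilon(d)$. This satisfies both claimed bounds, since $\nu<\kappa\le\theta\le\frac12$. In case I there is no other term.

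In case II, put $\Psi=h^\varepsilon-h^0$ and $G_r=\Psi_r(x)$. With the dyadic points $r_n$ from Lemma 4, put $G^n_r=\Psi_r(x^{[r_n]})$. Extend $G$ and $G^n$ by zero outside $[s,t)$.

By (10), $\sup_r\|G^n_r-G_r\|_p\to0$. Moreover, $\mathcal N_\gamma(G^n)$ is bounded in $n$: for $u\ge r_n$ the variable $G^n_r$ is $\mathcal F_u$-measurable, and for $u<r_n$ it is within $C_R(r-u)^\gamma$ of $\Psi_r(x^{[u]})$. By (15) and Lemma 4, $\int_s^tG^ndB\to\int_s^tG\,dB$ in probability.

Since $|x^{[s]}|_{(s)}\le C_R$, Lemmas 3 and 5 give $\|\int_s^tG^0dB\|_p\le C_R\,\varrho_\varepsilon(d)$.

Consider a level-$n$ interval with left endpoint $a$ and midpoint $u$. On its left half, $G^{n+1}-G^n$ vanishes. On its right half, it equals the $\mathcal F_u$-measurable process $\Psi_r(x^{[u]})-\Psi_r(x^{[a]})$. Both frozen paths have $|\cdot|_{(u)}\le C_R$. Their difference is constant on $[u,T]$, so
$$|x^{[u]}-x^{[a]}|_{(u)}\le C_R(2^{-n}d)^{\gamma_1}.$$
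Apply Lemmas 3 and 5 on each right half, and use $\varrho_\varepsilon(2^{-n}d)\le2^{-n/2}\varrho_\varepsilon(d)$. This gives
$$\Big\|\int_s^t(G^{n+1}-G^n)\,dB\Big\|_p\le C_R\,2^{n(1/2-\gamma_1)}\varrho_\varepsilon(d).$$
The series converges because $\gamma_1>\frac12$. Hence $\|\int_s^tG\,dB\|_p\le C_R\,\varrho_\varepsilon(d)$, and (16) completes the proof. ∎

Now apply (17) to $\Gamma^\varepsilon_R$, its fixed point, and $M'=\bar M^{\sigma_R}$. On $[0,\sigma_R]$ we have $M'-\Gamma^\varepsilon_RM'=-\mathcal R$. Proposition 7 and (K) give
$$\big\|[M^\varepsilon-\bar M]_{\gamma;\sigma_R}\big\|_p\le
\begin{cases}C_R\,\rho(\varepsilon)&\text{if }\gamma<\frac12,\\ C_R\,\varepsilon^\nu&\text{if }0\le\nu<\min(\kappa,H_*-\gamma).\end{cases}\tag{18}$$
Since $X^\varepsilon-\bar X=\mathcal S(M^\varepsilon-\bar M)$, part (b) follows from (3). ∎

## 6. Proof of Theorem 1(c)

Fix $R$; constants may depend on it. For real $n\ge1$, let
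$$e_n=\min\big(1,[M^{1/n}-\bar M]_{\gamma;\sigma_R}\big).$$
We first show that there is $\eta>0$, independent of $p$, such that
$$\|e_n-e_{n'}\|_p\le C|n-n'|^\eta\qquad\text{for }|n-n'|\le1.\tag{19}$$

Let $\sigma=\sigma_R\wedge\inf\{t:[M^{1/n}-\bar M]_{\gamma;t}>1\}$ and $M'=(M^{1/n})^\sigma$. Then $[M']_\gamma\le C$. Let $x$ be the slow path of $M'$, extended as a constant after $T$. It is bounded and satisfies $|x_t-x_r|\le C((t-r)/t)^\gamma$ for $r<t$. Hence
$$\sup_s|x_{s/n}-x_{s/n'}|\le C|n-n'|^\gamma .$$
Let $y,y'$ be the trajectories started at $y_0$ with these two inputs and noise $Z$. By Lemma 2(i), $\sup_s|y_s-y'_s|\le C|n-n'|^\gamma$ and $\sup_s\|y_s\|_p\le C$.

Next we use the formula
$$y_s=e^{sL}(y_0-Z_0)+Z_s+\int_0^se^{(s-r)L}g(x_{r/n},y_r)\,dr.$$
The increments of the first term are controlled by (5), and those of the second by the Hölder regularity of $Z$. For the third, use $\int_0^\infty\|e^{(a+d)L}-e^{aL}\|\,da\le Cd^{1/2}$. We obtain $\|y_{nt}-y_{n't}\|_p\le C|n-n'|^{\hat H/2}$ for $t\le T$. Consequently, for $\phi\in\{f,h\}$,
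$$\sup_t\|\phi^{1/n}_t(x)-\phi^{1/n'}_t(x)\|_p\le C|n-n'|^{\min(\gamma,\hat H/2)}.$$

Both $h^{1/n}(x)$ and $h^{1/n'}(x)$ have $\mathcal N_\gamma\le C$. Use (15) with a fixed $\gamma'\in(1-\beta,\gamma)$, followed by Lemma 4 and (K). For some $\eta>0$ independent of $p$, this gives
$$\big\|[\Gamma^{1/n}_RM'-\Gamma^{1/n'}_RM']_\gamma\big\|_p\le C|n-n'|^\eta .$$
Since $M'=\Gamma_R^{1/n}M'$ on $[0,\sigma]$, estimate (17) for $\Gamma^{1/n'}_R$ yields
$$\big\|[M^{1/n'}-M^{1/n}]_{\gamma;\sigma}\big\|_p\le C|n-n'|^\eta.$$
If $e_n<1$, then $\sigma=\sigma_R$. If $e_n=1$, then $e_{n'}\le e_n$. In either case, $(e_{n'}-e_n)_+\le[M^{1/n'}-M^{1/n}]_{\gamma;\sigma}$. Exchanging $n$ and $n'$ proves (19).

Now choose $\nu<\nu_2<\nu_1<\min(\kappa,H_*-\gamma)$. By (18), $\|e_n\|_p\le Cn^{-\nu_1}$. Interpolating with (19) gives
$$\|e_n-e_{n'}\|_p\le Cj^{-\nu_2}|n-n'|^{\eta(1-\nu_2/\nu_1)},\qquad n,n'\in[j,j+1].$$
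For large $p$, (K) provides a continuous version $\tilde e$ with $\|\sup_{[j,j+1]}\tilde e\|_p\le Cj^{-\nu_2}$. If also $p(\nu_2-\nu)>1$, then
$$\sum_{j\ge1}\mathbb E\Big(j^\nu\sup_{[j,j+1]}\tilde e\Big)^p<\infty.$$
So $n^\nu\tilde e_n\to0$ almost surely.

On any fixed countable set, $e=\tilde e$ almost surely. Thus, on $\Omega_R$, we have $\varepsilon^{-\nu}[M^\varepsilon-\bar M]_\gamma\to0$ along any fixed countable set of values of $\varepsilon$. In the pathwise regime, $\varepsilon\mapsto[M^\varepsilon-\bar M]_\gamma$ is lower semicontinuous by Section 4, so convergence along the rationals implies convergence along $(0,1]$. Let $R\to\infty$ and apply (3). ∎

## 7. Proof of Theorem 2

Here $\kappa=\theta$. Condition on $B$; constants may now depend on it. Then $x=\bar X$ is deterministic, and we extend it as a constant after $T$. In case I the pathwise form of (17) is uniform in $\varepsilon$ and $W$, so
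$$[X^\varepsilon-\bar X]_\gamma\le C[\mathcal R^\varepsilon]_\gamma,\qquad\mathcal R^\varepsilon_t=\int_0^t(f^\varepsilon_r-f^0_r)(x)\,dr .$$
For $k\ge1$, put $\varepsilon_k=2^{-k}$ and $\Theta_k=\sup_{1\le q\le2}[\mathcal R^{q\varepsilon_k}]_\gamma$.

*Expectation.* Let $x^q=x(q\,\cdot)$ and $J^q_t=\int_0^t(f^{\varepsilon_k}_r-f^0_r)(x^q)\,dr$. Rescaling time gives $\mathcal R^{q\varepsilon_k}_t=qJ^q_{t/q}$. Hence $\Theta_k\le2\sup_q[J^q]_\gamma$.

For $\gamma_1\in(\frac12,H)$ we have $|x_t-x_r|\le C((t-r)/t)^{\gamma_1}$. So $|x^q-x^{q'}|_\infty\le C|q-q'|^{\gamma_1}$, and the increment of $x^q-x^{q'}$ over $[r,t]$ is at most $C\min(|q-q'|,(t-r)/t)^{\gamma_1}$. It follows that
$$|x^q|_{(0)}\le C,\qquad |x^q-x^{q'}|_{(0)}\le C|q-q'|^{\gamma_1-1/2}.$$
Lemma 3 and (K) in the time variable give
$$\|[J^1]_\gamma\|_p\le C\varepsilon_k^\theta,\qquad\|[J^q-J^{q'}]_\gamma\|_p\le C\varepsilon_k^\theta|q-q'|^{\gamma_1-1/2}.$$
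The process $q\mapsto[J^q]_\gamma$ is continuous by (10). Applying (K) to it gives $\mathbb E\Theta_k\le C\varepsilon_k^\theta$.

*Concentration.* Let $\hat Q$ be the covariance of $\hat w$. Shift $\hat w$ by $\int_0^\cdot\hat Q^{1/2}\mathsf h$, where $\mathsf h\in L^2(\mathbb R;\hat V)$. By (6), $Z_s$ changes by at most
$$C\sum_j\chi(s-j)\|\mathsf h\|_{L^2(j,j+1)}.$$
By Lemma 2(i) and (9), the same bound holds for every trajectory started at $y_0$. By Cauchy–Schwarz and (7), $\mathcal R^\varepsilon_{a,b}$ changes by at most $C\|\mathsf h\|_{L^2}\,\varepsilon^\theta(b-a)^{1/2}$, for all $\varepsilon,a,b$ simultaneously. So $\Theta_k$ is $C\varepsilon_k^\theta$-Lipschitz along the Cameron–Martin space.

Gaussian concentration [14, §4.5] states that a functional $\Theta$ which is $N$-Lipschitz in this sense satisfies $\mathbb P(|\Theta-\mathbb E\Theta|>Nr)\le2e^{-r^2/2}$. Take $r=2\sqrt{\log k}$. By Borel–Cantelli, $\Theta_k=O(\varepsilon_k^\theta\sqrt{\log k})$ almost surely, which proves the theorem. ∎

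## 8. Proof of Theorem 3

Take $V=\hat V=U=\mathbb R$, standard noises, $A=L=-1$, $g=0$ and $x_0=y_0=0$. Then $Y^\varepsilon_t=y_{t/\varepsilon}$, where $y_s=Z_s-e^{-s}Z_0$. Put $D^\varepsilon=M^\varepsilon-\bar M$. Since
$$D^\varepsilon_t=(X^\varepsilon-\bar X)_t+\int_0^t(X^\varepsilon-\bar X)_r\,dr,$$
it suffices to bound $D^\varepsilon$ from below.

We have $\int_a^by_s\,ds=W_{a,b}-y_{a,b}$, and $y$ is bounded in $L^2$. Hence there is $\ell_0$ such that
$$\Big\|\int_a^{a+\ell}y_s\,ds\Big\|_2\ge\tfrac12\ell^{\hat H}\qquad(a\ge0,\ \ell\ge\ell_0).\tag{20}$$
The same holds for $Z$.

*Case II.* Let $f=0$ and $h(x,y)=y$. Then $\bar h=0$ and $D^\varepsilon_T=\int_0^TY^\varepsilon dB$. By independence, (14) and (20), for small $\varepsilon$,
$$\|D^\varepsilon_T\|_2^2=c\,\mathbb E\,\mathcal E_{0,T}(Y^\varepsilon)\ge c\,\varepsilon^{2-2\hat H}\int_{\ell_0\varepsilon}^{T/2}\ell^{2H+2\hat H-4}\,d\ell\ge c\,\rho(\varepsilon)^2 .$$

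*Case I.* Let $h=0$ and $f(y)=\frac12(\sin y+\cos y)$. These coefficients also satisfy the hypotheses of [1]. With $\mathsf c(s)=\mathbb EZ_0Z_s$,
$$\operatorname{Cov}\big(f(Z_s),f(Z_{s'})\big)=\tfrac14e^{-\mathsf c(0)}\big(e^{\mathsf c(s-s')}-1\big).$$
Use $e^z-1\ge z+cz^2$ for $|z|\le\mathsf c(0)$. The linear term is handled by (20), and the quadratic term by continuity of $\mathsf c$ and $\mathsf c(0)>0$. For large $\ell$, we get
$$\operatorname{Var}\int_0^\ell f(Z_s)\,ds\ge c(\ell^{2\hat H}+\ell).$$
Replacing $Z$ by $y$ changes the integral by $O(1)$ in $L^2$. Since $D^\varepsilon_T=\varepsilon\int_0^{T/\varepsilon}(f(y_s)-\bar f)\,ds$, we again obtain $\|D^\varepsilon_T\|_2\ge c\rho(\varepsilon)$.

In both cases, Lemmas 3 and 5 give $\|D^\varepsilon_T\|_4\le C\rho(\varepsilon)$. The Paley–Zygmund inequality now proves the first assertion. In particular, $\varepsilon^{-\kappa}[X^\varepsilon-\bar X]_\gamma$ does not tend to zero in probability along any sequence $\varepsilon\to0$.

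For fixed large $\ell$, scaling shows that the law of $\varepsilon^{-H_*}D^\varepsilon_{\ell\varepsilon}$ does not depend on $\varepsilon$. By the variance bounds above, this law is not concentrated at zero. Since $[D^\varepsilon]_\gamma\ge(\ell\varepsilon)^{-\gamma}|D^\varepsilon_{\ell\varepsilon}|$, the conclusion of (c) also fails for $\nu=H_*-\gamma$.

Finally, let $\hat H\ge\frac12$, $h=0$ and $f(y)=y$. Then $D^\varepsilon_T=\varepsilon(W_{T/\varepsilon}-y_{T/\varepsilon})$. By Borel–Cantelli and the moment bounds on $Z$, we have $y_s=o(s^{\hat H})$ almost surely. The law of the iterated logarithm [15] states that
$$\limsup_{s\to\infty}\frac{|W_s|}{s^{\hat H}\sqrt{2\log\log s}}=1\quad\text{almost surely}.$$
Since $\kappa=1-\hat H$, the $\limsup$ in Theorem 2 is almost surely positive. ∎
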